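\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\onebf}{\mathbf{1}}

\begin{document}

\title[Elementary counterexamples for high-degree maximal operators]
{Elementary counterexamples for high-degree\\ Schr\"odinger maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2021 An, Chu and Pierce showed that the maximal operator associated to the symbol $\xi_1^k+\cdots+\xi_n^k$ can map $H^s(\R^n)$ boundedly into $L^1(B_n(0,1))$ only when $s\geq \frac14+\frac{n-1}{4((k-1)n+1)}$. Their proof, like those of its later extensions, rests on the Weil bound. We give a short proof for all $n\geq2$ and $k\geq 2$ that uses only the binomial theorem, the digit expansion of an integer, and the mean value theorem. The counterexamples are explicit, and the maximal function is large at every point of a half-ball.
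\end{abstract}

\maketitle

\section{Introduction}

For integers $n\geq 2$ and $k\geq 2$, let $P_k(\xi)=\xi_1^k+\cdots+\xi_n^k$ and
\[
T_t^{(P_k)}f(x):=\frac{1}{(2\pi)^n}\int_{\R^n}\hat f(\xi)\,e^{i(\xi\cdot x+P_k(\xi)t)}\,d\xi .
\]
When $k=2$ this is the free Schr\"odinger evolution, and Carleson \cite{Car80} asked which Sobolev exponents $s$ guarantee that it converges almost everywhere to $f\in H^s(\R^n)$ as $t\to0$. The threshold is $n/(2(n+1))$: convergence fails below it by Bourgain \cite{Bou16}, and holds above it by Du and Zhang \cite{DuZha19}. In any degree, the question is governed by the maximal operator $f\mapsto\sup_{0<t<1}|T_t^{(P_k)}f|$. An, Chu and Pierce \cite[Thm.~1.1]{ACP23} extended Bourgain's necessary condition to all degrees, with the exponent
\[
s_0:=\frac14+\frac{n-1}{4((k-1)n+1)}=\frac{kn}{4((k-1)n+1)}.
\]

\begin{thm}[An--Chu--Pierce]\label{thm_max}
Let $n\geq2$ and $k\geq 2$. If the inequality
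\begin{equation}\label{max_op}
\Big\|\sup_{0<t<1}|T_t^{(P_k)}f|\,\Big\|_{L^1(B_n(0,1))}\leq C_s\|f\|_{H^s(\R^n)}
\end{equation}
holds with a constant $C_s$ independent of $f\in H^s(\R^n)$, then $s\geq s_0$.
\end{thm}

The purpose of this note is to give a short, self-contained proof of this theorem.

\subsection{Method of proof}
We obtain Theorem \ref{thm_max} from a pointwise lower bound.

\begin{thm}\label{thm_main}
Let $n\geq2$ and $k\geq 2$. For each $R$ in a sequence tending to infinity, there is a function $f_R$ with $\|f_R\|_{L^2(\R^n)}=1$ and with $\hat f_R$ supported in $\{R\leq|\xi|\leq 2\sqrt n\,R\}$, such that
\[
\sup_{0<t<1}|T_t^{(P_k)}f_R(x)|\gg R^{s_0}
\qquad\text{for every $x\in B_n(0,1)$ with $x_1<0$.}
\]
\end{thm}

The support condition gives $\|f_R\|_{H^s}\ll_s R^s$. Hence \eqref{max_op} forces $R^{s_0}\ll_s C_sR^s$, and Theorem \ref{thm_max} follows on letting $R\to\infty$. Theorem \ref{thm_main} also contains the frequency-localized statement \cite[Thm.~1.2]{ACP23}.

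We take $\hat f_R$ to be a multiple of the indicator function of a union of boxes, and for each $x$ we find a time at which the integral defining $T_t^{(P_k)}f_R(x)$ has essentially no cancellation. The starting point is the congruence
\begin{equation}\label{binomial}
(b+qm)^k\equiv b^k+kb^{k-1}qm \pmod{q^2},
\end{equation}
which holds for all integers $b,m$ and $q\geq1$ by the binomial theorem. Suppose that, after rescaling, the frequencies lie in one residue class modulo $q$ and the time is $2\pi a/q^2$. Then \eqref{binomial} says that the phase is \emph{linear} in $m$, whatever the degree. For a suitable residue class, the last $n-1$ digits of $a$ in a base $N$ control the $n-1$ slopes of this linear function, one digit for each slope. We choose these digits according to $x_2,\dots,x_n$, and the remaining digits according to $x_1$.

\subsection{Related literature}
Our construction has the same shape as those of Bourgain \cite{Bou16} (explained in detail by Pierce \cite{Pie20}) and of An, Chu and Pierce \cite{ACP23}: a traveling wave packet in $x_1$, as in Dahlberg and Kenig \cite{DahKen82}, is multiplied by a lattice sum in the other variables. Our parameters $L,q,S$ are the same powers of $R$ as the optimal parameters $L,Q,S_1$ found in \cite{ACP23}. The difference is that \cite{ACP23} sums over all residue classes modulo a prime $q$. This leads to complete and incomplete exponential sums, which are handled by the Weil bound, and to an inexplicit set of good points $x$, whose measure is shown to be $\gg 1/\log R$ by counting primes and overlaps of boxes. None of these steps arises here. The extensions to other symbols by Eceizabarrena and Ponce-Vanegas \cite{EPV22} and by Chu and Pierce \cite{ChuPie23} also use the Weil--Deligne bound.

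The closest argument to ours is the proof of the case $k=2$ by Luc\`a and Rogers \cite{LucRog19}, which builds on \cite{BBCRV07}. The idea of avoiding Gauss sums by using a sparser, shifted lattice, on which there is no cancellation, is theirs. They analyze the shift by Galilean invariance, which is special to $k=2$, and select it by a quantitative ergodic lemma. We replace the first tool by \eqref{binomial} and the second by a digit expansion.

The congruence \eqref{binomial} is the classical first step in evaluating exponential sums to square moduli; see \cite[Ch.~12]{IwaKow04}. For the quadratic symbol on the torus, Cen, Gao and Zhang \cite{CGZ26} and Gottlieb Fenves and Tan \cite{GFT26} have recently used frequencies in a congruence class for the same purpose as ours, namely to linearize the phase at rational times.

We do not improve the exponent $s_0$, which is not always optimal. Chu \cite{Chu26} has shown, also without exponential sums, that $s\geq1/3$ is necessary when $k$ is odd; this exceeds $s_0$ for all odd $k\geq5$. That argument needs a direction in which the second derivative of the symbol vanishes while the first does not, and $P_k$ has no such direction when $k$ is even.

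\subsection{Outline of the paper}
Section \ref{sec_digits} contains the lemma on digits, and Section \ref{sec_function} defines the counterexample. In Section \ref{sec_phase} we choose the time and show that the phase is nearly constant. Section \ref{sec_conclusion} deduces Theorem \ref{thm_main}.

\subsection{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\leq CB$, where $C$ depends only on $n$, $k$ and any parameter shown as a subscript. In particular, $C$ never depends on the parameters $h$ and $c$ introduced below, until $c$ is fixed in Section \ref{sec_conclusion}. We write $B_n(0,1)$ for the unit ball of $\R^n$, $|E|$ for the Lebesgue measure of $E$, and $\|y\|$ for the distance from $y\in\R$ to the nearest integer. With $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, we have $\|f\|_{H^s}^2=(2\pi)^{-n}\int(1+|\xi|^2)^s|\hat f(\xi)|^2\,d\xi$.

\section{Simultaneous approximation by digits}\label{sec_digits}

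\begin{lemma}\label{lemma_digits}
Let $N\geq2$ be an integer and let $y_2,\dots,y_n\in\R$. There is a residue class modulo $N^{n-1}$ all of whose members $a$ satisfy
\begin{equation}\label{digits}
\|aN^{1-j}-y_j\|\leq 1/N,\qquad 2\leq j\leq n.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $0\leq y_j<1$. Let $a_j=\lfloor Ny_j\rfloor\in\{0,\dots,N-1\}$, and take
$a\equiv a_2+a_3N+\cdots+a_nN^{n-2}\pmod{N^{n-1}}$. Then
\[
aN^{1-j}\equiv\frac{a_j}{N}+\frac{a_{j-1}}{N^2}+\cdots+\frac{a_2}{N^{j-1}}\pmod 1 .
\]
The right-hand side and $y_j$ both lie in $[a_j/N,(a_j+1)/N)$.
\end{proof}

\section{Definition of the counterexample}\label{sec_function}

Let $h\geq 2\pi k$ be an integer, which will tend to infinity, and set
\[
N=h^{k-1},\qquad q=N^{n-1},\qquad S=q^{k-1}N^k,\qquad R=S^2,\qquad L=\frac{R}{qN}.
\]
For $2\leq j\leq n$ let $b_j=h^{n-j}$. These choices are made so that
\begin{equation}\label{identities}
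b_j^{k-1}/q=N^{1-j},\qquad qL^k=SR^{k-1},\qquad qS=R^{2s_0}.
\end{equation}
The first two identities are immediate, and the third holds because $qS=N^{kn}$ and $R=N^{2((k-1)n+1)}$.

Let $0<c<1$ be a small constant, to be fixed later. For $m=(m_2,\dots,m_n)\in\Z^{n-1}$ put
\[
\lambda(m)=\big(R,\;L(b_2+qm_2),\;\dots,\;L(b_n+qm_n)\big),
\]
and define $f$ by $\hat f=\onebf_E$, where
\[
E=\bigcup_{0\leq m_2,\dots,m_n<cN}\big(\lambda(m)+\Bcal\big),\qquad
\Bcal=[0,cS]\times[0,c]^{n-1}.
\]
Since $L\geq1$ and $0< b_j+qm_j\leq qN-1$, we have
\begin{equation}\label{support}
E\subseteq[R,R+S]\times[0,R]^{n-1}\subseteq\{R\leq|\xi|\leq2\sqrt n\,R\}.
\end{equation}
The boxes are disjoint because $Lq>c$, so
\begin{equation}\label{measure}
|E|\geq(cN)^{n-1}c^nS=c^{2n-1}qS=c^{2n-1}R^{2s_0}.
\end{equation}

\section{Analysis of the phase}\label{sec_phase}

\begin{prop}\label{prop_phase}
For each $x\in B_n(0,1)$ with $x_1<0$ there is a time $t\in(0,1)$ such that the phase $\Phi(\xi)=\xi\cdot x+P_k(\xi)t$ satisfies
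\[
\Phi(\xi)\equiv\Phi(\lambda(0))+O(c)\pmod{2\pi}\qquad\text{for all }\xi\in E.
\]
\end{prop}

\begin{proof}
\emph{Choice of $t$.} Apply Lemma \ref{lemma_digits} with $y_j=-Lqx_j/(2\pi k)$. For $a$ in the resulting residue class modulo $q$, consider
\[
t=\frac{2\pi a}{q^2L^k}.
\]
By \eqref{identities}, $kR^{k-1}t=2\pi ka/(qS)$. As $a$ runs over its class, these numbers form an arithmetic progression with difference $2\pi k/S$. We may therefore fix $a$ so that both \eqref{digits} and
\begin{equation}\label{x1}
0\leq x_1+kR^{k-1}t<2\pi k/S
\end{equation}
hold. Since $-1\leq x_1<0$ and $S\geq h\geq 2\pi k$, this gives $0<kR^{k-1}t<2$. Hence $0<t<R^{1-k}<1$.

\emph{The phase at the corners $\lambda(m)$.} Let $0\leq m_2,\dots,m_n<cN$. By \eqref{binomial} and the first identity in \eqref{identities},
\begin{align*}
\Phi(\lambda(m))-\Phi(\lambda(0))
&=\sum_{j=2}^n\Big(Lqx_jm_j+2\pi a\,\frac{(b_j+qm_j)^k-b_j^k}{q^2}\Big)\\
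&\equiv 2\pi\sum_{j=2}^n km_j\big(aN^{1-j}-y_j\big)\pmod{2\pi}.
\end{align*}
Each $km_j$ is an integer in $[0,kcN)$, so by \eqref{digits} the last expression is within $2\pi k(n-1)c$ of $2\pi\Z$.

\emph{The phase within each box.} For $\xi\in E$, it follows from \eqref{support}, \eqref{x1} and $0<t<R^{1-k}$ that
\begin{align*}
\partial_1\Phi(\xi)&=(x_1+kR^{k-1}t)+kt(\xi_1^{k-1}-R^{k-1})\ll S^{-1}+R^{1-k}\cdot R^{k-2}S=2S^{-1},\\
\partial_j\Phi(\xi)&=x_j+kt\,\xi_j^{k-1}\ll1,\qquad 2\leq j\leq n.
\end{align*}
The sides of $\Bcal$ have lengths $cS,c,\dots,c$. So the mean value theorem gives $\Phi(\xi)=\Phi(\lambda(m))+O(c)$ for $\xi\in\lambda(m)+\Bcal$. Together with the estimate at the corners, this proves the proposition.
\end{proof}

\section{Concluding arguments}\label{sec_conclusion}

Fix $c=c(n,k)$ so small that the term $O(c)$ in Proposition \ref{prop_phase} is at most $\pi/3$ in absolute value. For $x$ and $t$ as in that proposition,
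\[
(2\pi)^n|T_t^{(P_k)}f(x)|=\Big|\int_E e^{i\Phi(\xi)}\,d\xi\Big|
\geq\int_E\cos\big(\Phi(\xi)-\Phi(\lambda(0))\big)\,d\xi\geq\frac{|E|}{2}.
\]
By Plancherel's theorem, $\|f\|_{L^2}=(2\pi)^{-n/2}|E|^{1/2}$. Thus by \eqref{measure}, the function $f_R=f/\|f\|_{L^2}$ satisfies
\[
|T_t^{(P_k)}f_R(x)|\gg|E|^{1/2}\gg R^{s_0}.
\]
It has the required Fourier support by \eqref{support}, and $R\to\infty$ as $h\to\infty$. This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_max}. \qed

\begin{remark}
To obtain counterexamples of Schwartz class, replace $\onebf_E$ by a smooth function $g$ with $0\leq g\leq\onebf_E$ and $\int g\geq|E|/2$. The lower bounds above then lose at most a factor of $2$.
\end{remark}

\end{document}
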